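\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainA}{Main result A}
\newtheorem*{mainB}{Main result B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\src}{sc}
\DeclareMathOperator{\snk}{sk}

\title{Interval Ranks from Three Matrix Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

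\begin{abstract}
Asashiba, Gauthier, and Liu expressed the interval ranks of a persistence
module over a finite poset, under any compression system, through ranks of
block matrices of structure maps. Their proof computes an almost split
sequence. We give a short proof by linear algebra. The blocks $A,B,C$ of their
matrix are the coefficients of three equations $AX=0$, $YB=0$, $YCX=1_r$, which
are solvable exactly when $r$ copies of the constant module split off. The
largest such $r$ is the difference of ranks in their formula. The same
equations prove their essential-cover theorem, and also the formula of Asashiba
and Liu for interval multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite totally ordered set, a persistence module is a direct sum of
interval modules, and the rank of a structure map counts the summands whose
supports contain its two endpoints. Over a general finite poset $\bfP$, such a
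decomposition may not exist. One can still restrict a module $M$ to an interval
$I$, or to a simpler poset mapping into $I$, and count the constant summands of
the restriction. This procedure was studied on 2D-grids in \cite{AENY}.

Asashiba, Gauthier, and Liu \cite{AGL} developed it for all finite posets. A
\emph{compression system} $\xi$ provides, for each interval $I$, a finite
connected poset $I^\xi$ mapping into $I$. The \emph{$I$-rank} $\rank_I^\xi M$
is the multiplicity of the constant module in the restriction $R_I(M)$ of $M$
to $I^\xi$. Since this definition refers to a direct sum decomposition, it does
not by itself say how to obtain the $I$-rank from the structure maps of $M$.

\subsection{Purposes}

The purpose of this paper is to give a simpler proof of the main results of
\cite{AGL}. We prove both as stated there, for every field, every finite poset
$\bfP$, and every compression system $\xi$. The first is an explicit formula.

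\begin{mainA}[Theorem~\ref{thm:A}]
Let $M$ be a $\bfP$-module, $I$ an interval of $\bfP$, and $N=R_I(M)$. Then
\[
\rank_I^\xi M=\rank\bmat{\tilde N&0\\ \check N&\hat N}
-\rank\tilde N-\rank\hat N .
\]
Here $\tilde N$ compares pairs of sources of $I^\xi$ at their minimal common
upper bounds, $\hat N$ does the dual for sinks, and $\check N$ contains one
structure map from a source to a sink \textup{(Notation~\ref{ntn:matrices})}.
\end{mainA}

The second says that the $I$-rank survives restriction to any poset over which
a matrix computing it can be written. Below, $V_I$ is the interval module of
$I$, the functor $R_\omega$ is restriction along $\omega$, and $\bar d_N(L)$ is
the largest $r$ such that $L^r$ is a direct summand of $N$.

\begin{mainB}[Theorem~\ref{thm:B}]
If $\omega\colon\bfZ\to\bfP$ essentially covers $I$ relative to $\xi$
\textup{(Definition~\ref{dfn:cover})}, then every $\bfP$-module $M$ satisfies
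\[
\rank_I^\xi M=\bar d_{R_\omega(M)}(R_\omega(V_I)).
\]
\end{mainB}

The idea is as follows. To split off $r$ copies of the constant module from
$N$, we need a morphism into $N$ and a morphism out of $N$ whose composite is
the identity. We take as unknowns the values $X$ of the first at the sources
and the values $Y$ of the second at the sinks. The requirements then become
\[
\tilde NX=0,\qquad Y\hat N=0,\qquad Y\check NX=1_r ,
\]
and rank--nullity decides for which $r$ they can be met.

\subsection{Related works}

The proof of \textbf{Main result A} in \cite[Section~5]{AGL} starts from the
Auslander--Reiten multiplicity formula of \cite{ANY}. It constructs projective
presentations of the constant module, of its quotient by the socle, of its
dual, of its inverse Auslander--Reiten translate, and of the middle term of an
almost split sequence. It has four cases, according to the numbers of sources
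and sinks. The case of a segment is treated separately in
\cite[Section~3.2]{AGL}, where a factorization of an identity map through one
structure map is spread over the poset. Our Proposition~\ref{prp:split} extends
that construction to any number of sources and sinks.

The closest other work concerns the generalized rank of Kim and M\'emoli
\cite{KM}, which is the rank of the map from the limit of a module to its
colimit. It equals the multiplicity of the constant module. This is due to
Kinser \cite{Kin} for trees and to Chambers and Letscher \cite{CL} for finite
connected posets; see \cite[Section~3.4]{AGL} for a completed proof, which also
builds a section and a retraction, and \cite{BDL1} for small categories. Dey
and Lesnick \cite[Section~2.2.1]{DL} describe a limit by compatible vectors at
the sources, and the gluing step below is the same observation. Br\"ustle,
Desrochers, and Leblanc \cite{BDL2} obtain such descriptions from free
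presentations of the constant module.

These results can be assembled into a second proof of \textbf{Main result A},
although we have not seen it written out. One proves the Chambers--Letscher
theorem, identifies the limit, the colimit, and the map between them in terms
of $\tilde N,\hat N,\check N$, and applies the block rank identity of Marsaglia
and Styan \cite[Theorem~19]{MS}. Our argument shares with this route the gluing
step and the rank identity, both of which we prove. It omits the passage
through limits and colimits, and with it the Chambers--Letscher theorem,
because a solution of the three equations already determines a splitting. The
general principle of counting summands by composing morphisms into and out of
a module is classical; see \cite[Section~4]{CKK} for a recent use of this
pairing in zigzag persistence.

\subsection{Our contributions}

\begin{enumerate}
\item We derive \textbf{Main result A} from one lemma on linear maps
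(Lemma~\ref{lem:linear}) and one direct verification
(Proposition~\ref{prp:split}). There is no homological algebra and no division
into cases. We also need no additivity of ranks and no analysis of a
complementary summand. The only outside theorem used is Krull--Schmidt, which
is needed to define multiplicities.
\item We prove \textbf{Main result B} by transporting a solution of the
equations along a split monomorphism. Its deduction in \cite[Section~6]{AGL} is
already elementary, and we keep its division into two inequalities. The main
saving lies in (1), which supplies the matrices to be covered.
\item We show that the same verification proves the formula of Asashiba and Liu
\cite{AL} for the multiplicity of $V_I$ in $M$ itself.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:formula}
contains the whole proof of \textbf{Main result A}, and Section~\ref{sec:cover}
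that of \textbf{Main result B}. Section~\ref{sec:mult}, which is not needed for
either, treats interval multiplicities.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions from \cite{AGL} that enter the formula.
We fix a field $\kk$ and a finite poset $\bfP$. All vector spaces are
finite-dimensional over $\kk$, and $1_r$ denotes the identity map of $\kk^r$.
An empty direct sum is zero, so a matrix without rows or without columns has
rank $0$.

\subsection{Persistence modules}

Let $S$ be a poset. Its minimal elements are its \emph{sources}, and its
maximal elements are its \emph{sinks}. It is \emph{connected} if it is nonempty
and any two elements are joined by a finite sequence in which consecutive terms
are comparable. An \emph{interval} of $S$ is a connected full subposet $I$ such
that $x\le y\le z$ and $x,z\in I$ imply $y\in I$.

\begin{dfn}
An \emph{$S$-module} $N$ is a functor from $S$ to vector spaces, with structure
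maps $N_{y,x}\colon N(x)\to N(y)$ for $x\le y$. Morphisms are natural
transformations.
\begin{enumerate}
\item The \emph{constant module} $V_S$ has the value $\kk$ everywhere and
identity structure maps. For an interval $I$ of $\bfP$, the \emph{interval
module} $V_I$ is the $\bfP$-module that is constant in this sense on $I$ and
zero elsewhere.
\item The \emph{restriction} of $N$ along an order-preserving map
$f\colon S'\to S$ is $R_f(N)\coloneqq N\circ f$.
\item For an $S$-module $L\neq0$, we write $\bar d_N(L)$ for the largest $r$
such that $L^r$ is a direct summand of $N$.
\end{enumerate}
\end{dfn}

Recall that $L^r$ is a direct summand of $N$ if and only if there are morphisms
$\sigma\colon L^r\to N$ and $\pi\colon N\to L^r$ with $\pi\sigma=\mathrm{id}$.
If $S$ is finite and $L$ is indecomposable, then by the Krull--Schmidt theorem
$\bar d_N(L)$ is the multiplicity $d_N(L)$ of $L$ in $N$. This applies to
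$L=V_S$ when $S$ is connected, since every endomorphism of $V_S$ is then a
scalar.

\subsection{Compressions and interval ranks}

\begin{dfn}\label{dfn:rank}
A \emph{compression system} $\xi$ consists of a finite connected poset $I^\xi$
and an order-preserving map $\xi_I\colon I^\xi\to\bfP$ for every interval $I$
of $\bfP$, such that the image of $\xi_I$ lies in $I$ and includes all sources
and sinks of $I$. Put $R_I\coloneqq R_{\xi_I}$, so that $R_I(V_I)=V_{I^\xi}$.
The \emph{$I$-rank} of a $\bfP$-module $M$ under $\xi$ is
\[
\rank_I^\xi M\coloneqq d_{R_I(M)}(V_{I^\xi}).
\]
\end{dfn}

\section{The formula for the $I$-rank}\label{sec:formula}

We show that each side of the formula is the largest size of a solution of one
system of equations. We begin with the right-hand side.

\subsection{Three matrix equations}

For linear maps $A\colon E\to E'$, $B\colon F'\to F$, and $C\colon E\to F$, set
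\[
\rho(A,B,C)\coloneqq\rank\bmat{A&0\\ C&B}-\rank A-\rank B .
\]
A \emph{solution of size $r$} for $(A,B,C)$ is a pair of linear maps
$X\colon\kk^r\to E$ and $Y\colon F\to\kk^r$ such that
\begin{equation}\label{eq:system}
AX=0,\qquad YB=0,\qquad YCX=1_r .
\end{equation}

\begin{lem}\label{lem:linear}
A solution of size $r$ for $(A,B,C)$ exists if and only if $r\le\rho(A,B,C)$.
\end{lem}

\begin{proof}
The image of the block matrix consists of the pairs $(Au,\,Cu+Bv)$ with
$u\in E$ and $v\in F'$. Its projection to $E'$ has image $\Img A$ and kernel
$0\oplus(C(\Ker A)+\Img B)$. By rank--nullity,
\[
\rho(A,B,C)=\dim\bigl(C(\Ker A)+\Img B\bigr)-\dim\Img B=\rank\bar C,
\]
where $\bar C\colon\Ker A\to F/\Img B$ is induced by $C$. A solution of size
$r$ is the same as a factorization of $1_r$ in the form
\[
\kk^r\longrightarrow\Ker A\xrightarrow{\ \bar C\ }F/\Img B\longrightarrow\kk^r .
\]
Such a factorization exists exactly when $\Img\bar C$ contains $r$ linearly
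independent vectors.
\end{proof}

\subsection{Splitting off the constant module}

We next define the matrices of \cite{AGL} and read \eqref{eq:system} for them.

\begin{ntn}\label{ntn:matrices}
Let $S$ be a finite connected poset with sources $a_1,\dots,a_n$ and sinks
$b_1,\dots,b_m$, numbered so that $a_1\le b_1$. Set
\begin{align*}
\src_1(S)&\coloneqq\{(i,j,c)\mid i<j,\ c\text{ is a minimal common upper bound
of }a_i,a_j\},\\
\snk_1(S)&\coloneqq\{(i,j,d)\mid i<j,\ d\text{ is a maximal common lower bound
of }b_i,b_j\}.
\end{align*}
For an $S$-module $N$, put $E=\bigoplus_{i=1}^nN(a_i)$ and
$F=\bigoplus_{j=1}^mN(b_j)$. We define three block matrices, in which all
blocks not mentioned are zero.
\begin{enumerate}
\item The matrix $\tilde N\colon E\to\bigoplus_{(i,j,c)\in\src_1(S)}N(c)$ has,
in row $(i,j,c)$, the block $N_{c,a_i}$ in column $i$ and the block
$-N_{c,a_j}$ in column $j$.
\item The matrix $\hat N\colon\bigoplus_{(i,j,d)\in\snk_1(S)}N(d)\to F$ has, in
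column $(i,j,d)$, the block $N_{b_i,d}$ in row $i$ and the block $-N_{b_j,d}$
in row $j$.
\item The matrix $\check N\colon E\to F$ has the block $N_{b_1,a_1}$ in
position $(1,1)$.
\end{enumerate}
\end{ntn}

\begin{prp}\label{prp:split}
Let $S$ be a finite connected poset and $N$ an $S$-module. Then $V_S^r$ is a
direct summand of $N$ if and only if $(\tilde N,\hat N,\check N)$ has a
solution of size $r$.
\end{prp}

\begin{proof}
In terms of the components $X_i\colon\kk^r\to N(a_i)$ and
$Y_j\colon N(b_j)\to\kk^r$, the equations \eqref{eq:system} read
\begin{align}
N_{c,a_i}X_i&=N_{c,a_j}X_j&&\text{for }(i,j,c)\in\src_1(S),\label{eq:X}\\
Y_iN_{b_i,d}&=Y_jN_{b_j,d}&&\text{for }(i,j,d)\in\snk_1(S),\label{eq:Y}\\
Y_1N_{b_1,a_1}X_1&=1_r .\label{eq:XY}
\end{align}
On the other hand, $V_S^r$ is a direct summand of $N$ exactly when there are
linear maps $\sigma_x\colon\kk^r\to N(x)$ and $\pi_x\colon N(x)\to\kk^r$, for
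$x\in S$, such that
\begin{equation}\label{eq:splitting}
N_{y,x}\sigma_x=\sigma_y,\qquad \pi_yN_{y,x}=\pi_x,\qquad \pi_x\sigma_x=1_r
\qquad\text{for all }x\le y .
\end{equation}

Given \eqref{eq:splitting}, take $X_i=\sigma_{a_i}$ and $Y_j=\pi_{b_j}$. Both
sides of \eqref{eq:X} equal $\sigma_c$, both sides of \eqref{eq:Y} equal
$\pi_d$, and the left-hand side of \eqref{eq:XY} is
$\pi_{b_1}\sigma_{b_1}=1_r$.

Conversely, let $(X,Y)$ be a solution. For $x\in S$, choose a source and a sink
with $a_i\le x\le b_j$, and set
\begin{equation}\label{eq:glue}
\sigma_x\coloneqq N_{x,a_i}X_i,\qquad \pi_x\coloneqq Y_jN_{b_j,x}.
\end{equation}
These maps do not depend on the choices. Indeed, as $S$ is finite, two sources
below $x$ have a minimal common upper bound $c\le x$, and we multiply
\eqref{eq:X} on the left by $N_{x,c}$. Likewise, two sinks above $x$ have a
maximal common lower bound $d\ge x$, and we multiply \eqref{eq:Y} on the right
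by $N_{d,x}$.

For $x\le y$, we may therefore use the same $i,j$ at $x$ and at $y$, with
$a_i\le x\le y\le b_j$. This gives the first two equations of
\eqref{eq:splitting}. They imply
$\pi_y\sigma_y=\pi_yN_{y,x}\sigma_x=\pi_x\sigma_x$. Since $S$ is connected,
$\pi_x\sigma_x$ is independent of $x$, and at $x=b_1$ it equals $1_r$ by
\eqref{eq:XY}.
\end{proof}

Comparing the two solvability criteria proves \textbf{Main result A}.

\begin{thm}\label{thm:A}
Let $\xi$ be a compression system, $I$ an interval of $\bfP$, and $M$ a
$\bfP$-module. Use Notation~\ref{ntn:matrices} for $S=I^\xi$ and $N=R_I(M)$, so
that $N_{y,x}=M_{\xi_I(y),\xi_I(x)}$. Then
\[
\rank_I^\xi M=
\rank\bmat{\tilde N&0\\[2pt] \bmat{M_{\xi_I(b_1),\xi_I(a_1)}&0\\0&0}&\hat N}
-\rank\tilde N-\rank\hat N .
\]
\end{thm}

\begin{proof}
The largest size of a solution for $(\tilde N,\hat N,\check N)$ is the
left-hand side by Proposition~\ref{prp:split}, and it is the right-hand side by
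Lemma~\ref{lem:linear}.
\end{proof}

If $n=1$ or $m=1$, then \eqref{eq:X} or \eqref{eq:Y}, respectively, is an empty
condition. Thus the three special forms of the formula in \cite{AGL} are
included.

\begin{exm}
We illustrate the equations on a family considered in \cite[Section~7]{AGL}.
Let $S=\{a_1,a_2,b_1,b_2\}$ with $a_i<b_j$ for all $i,j$. Let $N$ have the
value $\kk$ everywhere, with $N_{b_1,a_2}=\theta\in\kk$ and all other structure
maps equal to $1$. Then \eqref{eq:X}--\eqref{eq:XY} become
\[
X_1=\theta X_2,\quad X_1=X_2,\qquad Y_1=Y_2,\quad \theta Y_1=Y_2,\qquad
Y_1X_1=1_r .
\]
Hence $d_N(V_S)$ is $1$ for $\theta=1$ and $0$ otherwise.
\end{exm}

\section{Essential covers}\label{sec:cover}

We now apply Lemma~\ref{lem:linear} to an arbitrary matrix that computes the
$I$-rank. We first recall from \cite{AGL} what it means to cover such a matrix.

\subsection{Matrices over a poset}

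Let $u=(u_i)$ and $v=(v_j)$ be finite, possibly empty, sequences in a poset
$S$. A \emph{matrix $g\colon u\to v$ over $S$} is a matrix of scalars
$\lambda_{ji}$, with columns labelled by the $u_i$ and rows labelled by the
$v_j$, such that $\lambda_{ji}=0$ unless $u_i\le v_j$. In the terminology of
\cite{AGL}, this is a morphism in the formal additive hull of the incidence
category of $S$. For an $S$-module $N$, put $N(u)=\bigoplus_iN(u_i)$ and
\[
N(g)\coloneqq[\lambda_{ji}N_{v_j,u_i}]\colon N(u)\to N(v),
\]
with zero blocks where $u_i\not\le v_j$. A morphism $\varphi\colon L\to N$
gives maps $\varphi_u=\bigoplus_i\varphi_{u_i}$, and its naturality yields
\begin{equation}\label{eq:natural}
N(g)\,\varphi_u=\varphi_v\,L(g).
\end{equation}
If $f\colon S'\to S$ is order-preserving and $h$ is a matrix over $S'$, then
applying $f$ to the labels gives a matrix $f(h)$ over $S$, and
$R_f(N)(h)=N(f(h))$.

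\begin{dfn}\label{dfn:cover}
Let $\xi$ be a compression system and $I$ an interval of $\bfP$.
\begin{enumerate}
\item For a block matrix
$g=\left[\begin{smallmatrix}g_1&0\\ g_3&g_2\end{smallmatrix}\right]$ over $S$
and an $S$-module $N$, we write
$\rho_g(N)\coloneqq\rho(N(g_1),N(g_2),N(g_3))$. Such a matrix over $I^\xi$ is
an \emph{$I$-rank matrix} if $\rho_g(R_I(M))=\rank_I^\xi M$ for all
$\bfP$-modules $M$.
\item An order-preserving map $\omega\colon\bfZ\to\bfP$ \emph{essentially
covers $I$ relative to $\xi$} if there are an order-preserving map
$\omega_I\colon\bfZ\to I^\xi$ and a matrix $h$ over $\bfZ$ such that
$\omega=\xi_I\omega_I$ and $\omega_I(h)$ is an $I$-rank matrix.
\end{enumerate}
\end{dfn}

Theorem~\ref{thm:A} exhibits an $I$-rank matrix for every $\xi$ and $I$. In
(2), any $I$-rank matrix is allowed.

\subsection{Recovering interval ranks}

A solution for a direct summand gives a solution for the whole module. This
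proves \textbf{Main result B}.

\begin{thm}\label{thm:B}
Let $\xi$ be a compression system and $I$ an interval of $\bfP$. If
$\omega\colon\bfZ\to\bfP$ essentially covers $I$ relative to $\xi$, then
$\rank_I^\xi M=\bar d_{R_\omega(M)}(R_\omega(V_I))$ for every $\bfP$-module
$M$.
\end{thm}

\begin{proof}
Take $\omega_I$ and $h$ as in Definition~\ref{dfn:cover}. Since $h$ has the
same scalars as $\omega_I(h)$, it has the same block form, say with blocks
$h_1\colon u\to u'$, $h_2\colon v'\to v$, and $h_3\colon u\to v$. Then
\begin{equation}\label{eq:lift}
\rho_h(R_\omega(M'))=\rho_{\omega_I(h)}(R_I(M'))=\rank_I^\xi M'
\qquad\text{for all $\bfP$-modules }M' .
\end{equation}
Taking $M'=V_I$ shows that $\bfZ$ is nonempty, so
$R_\omega(V_I)=V_\bfZ\ne0$. Put $W=R_\omega(M)$, $r=\rank_I^\xi M$, and
$s=\bar d_W(V_\bfZ)$. The summand $V_{I^\xi}^r$ of $R_I(M)$ restricts along
$\omega_I$ to a summand $V_\bfZ^r$ of $W$. Hence $r\le s$.

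Now let $L=V_\bfZ^s$, and choose $\sigma\colon L\to W$ and $\pi\colon W\to L$
with $\pi\sigma=\mathrm{id}$. By \eqref{eq:lift} for $M'=V_I^s$, we have
$\rho_h(L)=s$. Lemma~\ref{lem:linear} thus gives a solution $(X,Y)$ of size $s$
for $(L(h_1),L(h_2),L(h_3))$. By \eqref{eq:natural},
\begin{align*}
W(h_1)\,\sigma_uX&=\sigma_{u'}L(h_1)X=0,\\
Y\pi_v\,W(h_2)&=YL(h_2)\pi_{v'}=0,\\
Y\pi_v\,W(h_3)\,\sigma_uX&=Y\pi_v\sigma_vL(h_3)X=1_s .
\end{align*}
So $(\sigma_uX,\,Y\pi_v)$ is a solution of size $s$ for
$(W(h_1),W(h_2),W(h_3))$. Lemma~\ref{lem:linear} and \eqref{eq:lift} give
$s\le\rho_h(W)=r$.
\end{proof}

\section{An application to interval multiplicities}\label{sec:mult}

To split off $V_I^r$ from $M$ itself, the maps \eqref{eq:glue} must also vanish
outside $I$. Adding these conditions to the equations gives
\cite[Main result~A]{AL}.

\begin{ntn}\label{ntn:mult}
Let $M$ be a $\bfP$-module and $I$ an interval of $\bfP$, with sources $a_i$
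and sinks $b_j$ such that $a_1\le b_1$. Form $\tilde M,\hat M,\check M$ from
these elements as in Notation~\ref{ntn:matrices}, taking all common bounds in
$\bfP$. Let $I^+$ (resp.\ $I^-$) be the set of elements of $\bfP\setminus I$
that lie above (resp.\ below) some element of $I$.
\begin{enumerate}
\item For each source $z$ of $I^+$, choose $a_i\le z$ and append to $\tilde M$
a row with $M_{z,a_i}$ in column $i$ and zeros elsewhere. Call the result $A$.
\item For each sink $z$ of $I^-$, choose $b_j\ge z$ and append to $\hat M$ a
column with $M_{b_j,z}$ in row $j$ and zeros elsewhere. Call the result $B$.
\end{enumerate}
\end{ntn}

\begin{thm}[Asashiba--Liu]
In Notation~\ref{ntn:mult}, we have $d_M(V_I)=\rho(A,B,\check M)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:linear}, it suffices to show that $V_I^r$ is a direct summand
of $M$ if and only if $(A,B,\check M)$ has a solution of size $r$.

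Let $\sigma\colon V_I^r\to M$ and $\pi\colon M\to V_I^r$ satisfy
$\pi\sigma=\mathrm{id}$. For $x\ge a_i$, the map $M_{x,a_i}\sigma_{a_i}$ is
$\sigma_x$ if $x\in I$ and is zero otherwise. For $x\le b_j$, the map
$\pi_{b_j}M_{b_j,x}$ is $\pi_x$ if $x\in I$ and is zero otherwise. Hence
$X_i=\sigma_{a_i}$ and $Y_j=\pi_{b_j}$ form a solution.

Conversely, given a solution, the formulas \eqref{eq:glue} with $N=M$ define
$\sigma_x$ for $x\in I\cup I^+$ and $\pi_x$ for $x\in I\cup I^-$. Exactly as in
Proposition~\ref{prp:split}, these maps are independent of the choices, satisfy
the first two equations of \eqref{eq:splitting} where defined, and satisfy
$\pi_x\sigma_x=1_r$ on the connected poset $I$. The appended rows say that
$\sigma$ vanishes at the sources of $I^+$, hence on all of $I^+$. The appended
columns likewise make $\pi$ vanish on $I^-$. Therefore $(\sigma_x)_{x\in I}$
and $(\pi_x)_{x\in I}$, extended by zero, are morphisms $V_I^r\to M$ and
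$M\to V_I^r$ whose composite is the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AENY} H.~Asashiba, E.~G.~Escolar, K.~Nakashima, and M.~Yoshiwaki,
\emph{On approximation of 2D persistence modules by interval-decomposables},
J. Comput. Algebra \textbf{6--7} (2023), 100007.

\bibitem{AGL} H.~Asashiba, E.~Gauthier, and E.~Liu,
\emph{Interval replacements of persistence modules}, arXiv:2403.08308.

\bibitem{AL} H.~Asashiba and E.~Liu,
\emph{Interval multiplicities of persistence modules}, arXiv:2411.11594.

\bibitem{ANY} H.~Asashiba, K.~Nakashima, and M.~Yoshiwaki,
\emph{Decomposition theory of modules: the case of Kronecker algebra},
Japan J. Indust. Appl. Math. \textbf{34} (2017), 489--507.

\bibitem{BDL1} T.~Br\"ustle, J.~Desrochers, and S.~Leblanc,
\emph{Generalized rank via minimal subposet}, arXiv:2510.10837.

\bibitem{BDL2} T.~Br\"ustle, J.~Desrochers, and S.~Leblanc,
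\emph{Initial subcategories via free presentations of the constant functor},
arXiv:2610.41068.

\bibitem{CL} E.~W.~Chambers and D.~Letscher,
\emph{Persistent homology over directed acyclic graphs},
in: Research in Computational Topology, Springer, 2018, 11--32.

\bibitem{CKK} J.~Chu, S.~Kaji, and M.~Kang,
\emph{A minimising principle for interval covers of zigzag persistence
modules}, arXiv:2610.36843.

\bibitem{DL} T.~K.~Dey and M.~Lesnick,
\emph{Limit computation over posets via minimal initial functors},
arXiv:2601.00209.

\bibitem{KM} W.~Kim and F.~M\'emoli,
\emph{Generalized persistence diagrams for persistence modules over posets},
J. Appl. Comput. Topol. \textbf{5} (2021), 533--581.

\bibitem{Kin} R.~Kinser,
\emph{The rank of a quiver representation},
J. Algebra \textbf{320} (2008), 2363--2387.

\bibitem{MS} G.~Marsaglia and G.~P.~H.~Styan,
\emph{Equalities and inequalities for ranks of matrices},
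Linear and Multilinear Algebra \textbf{2} (1974), 269--292.

\end{thebibliography}

\end{document}
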